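\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\sD}{\mathcal D}
\newcommand{\sF}{\mathcal F}
\newcommand{\one}[1]{I_{\{#1\}}}
\newcommand{\dn}{\downarrow}
\newcommand{\up}{\uparrow}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for variance swaps given options of many maturities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If an asset price is continuous then the prices of vanilla options determine the price of a variance swap. If the asset may jump they determine only a range. Hobson and Klimmek (Model-independent hedging strategies for variance swaps, Finance and Stochastics, 16:611--649, 2012) found this range when options of one maturity are traded. Henry-Labord\`ere, Tan and Touzi (Stochastic Processes and their Applications, 126:2800--2834, 2016) found it when options of every maturity are traded, under smoothness assumptions and a restriction on the shape of the marginal laws.

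In this article we find the range for any finite number of maturities and arbitrary marginals in convex order. We construct the extremal models and give explicit pathwise hedges. For a continuum of maturities we remove the restriction on the shape of the marginals. In each case the solution is read off from a single family of convex hulls.
\end{abstract}

\section{Introduction}

A variance swap on a forward price $M$ pays the sum of the squared log-returns over a schedule of monitoring dates. Under continuous monitoring it pays the quadratic variation $[\log M]_T$. Neuberger~\cite{Neu} and Dupire~\cite{Dup} observed that if $M$ is continuous then this payoff is replicated by log contracts and a delta hedge. When $M$ has jumps the replication fails, and one is led to a problem of martingale optimal transport. Put prices fix the law of $M_t$ at each traded maturity $t$. The problem is to find the extreme values of $\E[\log M]_T$ over c\`adl\`ag martingales with these marginals, together with hedges which enforce them.

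Three cases have been solved. For a single maturity, Hobson and Klimmek~\cite{HK} showed that the extremal models are time-changes of the Skorokhod embedding of Perkins~\cite{Per}; the lower bound was also found by Kahal\'e~\cite{Kah}. If every monitoring date is a traded maturity, then Henry-Labord\`ere and Touzi~\cite{HLT} showed that the extremal models are concatenations of the curtain couplings of Beiglb\"ock and Juillet~\cite{BJ}. Finally, Henry-Labord\`ere et al.~\cite{HLTT} passed to the limit in these couplings and solved the problem for a continuum of maturities (see also Juillet~\cite{Jui}). They assume that the distribution functions $F_t$ are smooth and, among other things, that $x\mapsto\partial_tF_t(x)$ has only one local maximiser. The multi-period results of Nutz et al.~\cite{NST} and Br\"uckerhoff et al.~\cite{BHJ} concern payoffs of the form $c(M_0,M_t)$, and do not apply to sums over increments.

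This leaves the situation met in practice, in which there are finitely many maturities and the swap is monitored frequently between them. To our knowledge the sharp bounds are not known there, even for a forward-starting swap. The difficulty is that after the first maturity each period begins from a non-trivial law. If the initial law is a point mass then the difference $D$ between the final and initial put prices is convex on each side of that point. The destination of an optimal jump is then a monotone function of its origin, and the hedge is built along this monotone curve. In general $D$ may pass between convexity and concavity infinitely often, and the curve is neither monotone nor continuous.

Hobson and Norgilas~\cite{HN} overcame a similar difficulty for the left-curtain coupling. They describe the destination of all the mass which starts on one side of a level $z$ by a potential. Following Beiglb\"ock et al.~\cite{BHN}, the extremal potential is the convex hull of a function which agrees with $D$ to the left of $z$ and is convex to the right. The hull is defined for each $z$ separately, and the coupling is recovered by differentiating in $z$.

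The goal of this paper is \emph{to use this method to obtain the sharp bounds for variance swaps given options of many maturities}. We apply it to the jumps of the martingale. The landing points of all jumps which start above $z$ have a potential which is convex and lies below $D$ on $(-\infty,z]$. It therefore lies below the convex hull $\Phi_z$ of the restriction of $D$ to $(-\infty,z]$. We show that one martingale attains this bound for every $z$. If $D_i$ is the difference of put prices over the $i$th period, and $\Phi^i_z$ is its hull, then the outcome is
\begin{equation}\label{eq:intro}
\max\E[\log M]_T=\sum_{i=1}^n\left\{\int_0^\infty\frac{2D_i(k)}{k^2}\,dk+\iint_{0<k<z}\frac{2\Phi^i_z(k)}{zk^2}\,dk\,dz\right\}.
\end{equation}
The first term is the classical price and the second is the largest possible effect of jumps. There is a mirror-image formula for the minimum, and the contact points of the hulls are the strikes of the hedge.

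The extremal process for one period has an antecedent. Hobson and Pedersen~\cite{HP} extended the Perkins embedding to general starting laws in order to minimise the maximum of a continuous martingale. They use the same tangents to $D$, and our process is in essence their embedding run on the clock of its maximum. We give a short independent construction. What is new is its optimality for variance swaps, the hedges, the description of all optimisers, and the solution for a continuum of maturities without a shape restriction.

Two limitations should be noted. For a fixed finite monitoring schedule our bounds are valid, but we show only that they become sharp as the mesh tends to zero. For a continuum of maturities we need some regularity (Assumption~\ref{ass}), and Remark~\ref{rem:gap} shows that the formula can fail without it.

The paper is organised as follows. Section~\ref{sec:prelim} collects facts about potentials, convex hulls and martingales. In Section~\ref{sec:swaps} we express the price of a swap through the potential of the jumps. Section~\ref{sec:geo} contains the construction (Theorem~\ref{thm:construction}). We solve the problem for finitely many maturities in Section~\ref{sec:finite} (Theorem~\ref{thm:finite}) and for a continuum in Section~\ref{sec:cont} (Theorem~\ref{thm:cont}). Two lemmas are proved in the appendix.

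\section{Preliminaries}\label{sec:prelim}

\subsection{Measures and convex order}

All measures on $\R$ which serve as laws have finite mass and finite first moment. The potential of such a measure is $P_\eta(k)=\int(k-x)^+\eta(dx)$. It is convex and $P_\eta''=\eta$. We use the following standard facts (see Chacon and Walsh~\cite{CW} and Hirsch et al.~\cite{HPRY}). Two measures with the same mass and mean are in convex order, $\mu\leq_{cx}\nu$, if and only if $P_\mu\leq P_\nu$. In that case $D=P_\nu-P_\mu$ is Lipschitz and tends to zero at $\pm\infty$, and any convex function between $P_\mu$ and $P_\nu$ is the potential of a measure $\eta$ with $\mu\leq_{cx}\eta\leq_{cx}\nu$. By Strassen~\cite{Str}, measures in convex order admit a martingale coupling.

\emph{Notation:} For $l\leq k\leq r$ we write $\chi_{l,k,r}$ for the probability measure on $\{l,r\}$ with mean $k$.

\subsection{Convex hull}

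Let $\sD$ be the set of continuous functions $D:\R\to[0,\infty)$ whose lower limits at $-\infty$ and at $+\infty$ are both zero.

\begin{defn}
For $D\in\sD$ and $z\in\R$, let $\Phi_z=\Phi_z[D]$ be equal on $(-\infty,z]$ to the largest convex function which lies below $D$ on that half-line, and equal to $D$ on $(z,\infty)$. A contact point of $\Phi_z$ is a point $k\leq z$ with $\Phi_z(k)=D(k)$. Define $\Psi_z=\Psi_z[D]$ in the same way, using the half-line $[z,\infty)$.
\end{defn}

By Rockafellar~\cite[Corollary 17.1.5]{Roc},
\begin{equation}\label{eq:chord}
\Phi_z(k)=\inf_{l\leq k\leq r\leq z}\int D\,d\chi_{l,k,r},\qquad k\leq z.
\end{equation}
The next lemma is proved in Appendix~\ref{app:hull}. Part (iv) is a variant of \cite[Lemma 2.3]{BHN}.

\begin{lem}\label{lem:hull}
Let $D\in\sD$.
\begin{enumerate}
\item[(i)] $\Phi_z$ is continuous and $z$ is a contact point. On $(-\infty,z]$, $\Phi_z$ is non-decreasing and has limit zero at $-\infty$. It is affine on each component of $\{\Phi_z<D\}$.
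\item[(ii)] For each $k$, the map $z\mapsto\Phi_z(k)$ is non-increasing and right-continuous, and tends to zero as $z\to\infty$.
\item[(iii)] If $z<z'$ then $\Phi_z-\Phi_{z'}$ is convex on $(-\infty,z]$. It vanishes there if $z$ is a contact point of $\Phi_{z'}$.
\item[(iv)] If $D=P_\nu-P_\mu$ with $\mu\leq_{cx}\nu$, then $P_\nu-\Phi_z$ is convex on $\R$.
\end{enumerate}
\end{lem}

\subsection{Martingales and Tanaka's formula}

Continuous-time martingales are c\`adl\`ag, and may be defined on any filtered probability space which satisfies the usual conditions. Set
\begin{align}
\Lambda_k(x,y)&=(k-y)^+-(k-x)^++\one{x\leq k}(y-x)\nonumber\\
&=(k-y)^+\one{x>k}+(y-k)^+\one{x\leq k}.\label{eq:Lambda}
\end{align}
Let $M$ be a martingale on $[0,T]$ with local times $L^k$, and let
\[
A^k=\tfrac12L^k_T+\sum_{0<t\leq T}\Lambda_k(M_{t-},M_t).
\]
The Meyer--Tanaka and occupation formulae (Protter~\cite[Section IV.7]{Pro}) state that
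\begin{equation}\label{eq:tanaka}
A^k=(k-M_T)^+-(k-M_0)^++\int_0^T\one{M_{t-}\leq k}dM_t,\qquad \int_0^Tg(M_t)\,d[M]^c_t=\int g(k)L^k_T\,dk.
\end{equation}
Suppose that $M_0\sim\mu$ and $M_T\sim\nu$, and let $D=P_\nu-P_\mu$. The process $(k-M)^+$ is of class (D). Localising the stochastic integral, we find that for every partition $\pi=\{0=t_0<\dots<t_m=T\}$,
\begin{equation}\label{eq:budget}
\E A^k=D(k)=\E\sum_{p=1}^m\Lambda_k(M_{t_{p-1}},M_{t_p}),
\end{equation}
where the second equality follows from the first line of \eqref{eq:Lambda}.

\section{Variance swaps and the potential of the jumps}\label{sec:swaps}

Fix an open interval $I$, typically $(0,\infty)$ or $\R$. In this section $M$, $\mu$, $\nu$ and $D$ are as in \eqref{eq:budget}, and $\nu(I)=1$. A non-negative martingale remains at zero once it or its left limit reaches zero. Hence almost every path of $M$ stays in a compact subset of $I$.

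\subsection{Variance swaps}

\begin{defn}
A kernel is a function $H\in C^3(I\times I)$ with $H(x,x)=H_y(x,x)=0$ and $H_{xyy}\geq0$. We write $w_0(k)=H_{yy}(k,k)$ and $w(z,k)=H_{xyy}(z,k)$. The discretely and continuously monitored swaps with kernel $H$ pay
\[
V^\pi=\sum_{p=1}^mH(M_{t_{p-1}},M_{t_p}),\qquad V=\frac12\int_0^Tw_0(M_t)\,d[M]^c_t+\sum_{0<t\leq T}H(M_{t-},M_t).
\]
\end{defn}

The sign condition is the martingale Spence--Mirrlees condition of \cite{HLT}. The standard variance swap has $H(x,y)=(\log(y/x))^2$, for which $V=[\log M]_T$, $w_0(k)=2/k^2$ and $w(z,k)=2/(zk^2)$. We also cover, after a change of sign, squared simple returns $(y-x)^2/x^2$, the gamma swap $y(\log(y/x))^2$ and the third moment swap $(y-x)^3$.

By Taylor's formula $H(x,y)=\int_IH_{yy}(x,k)\Lambda_k(x,y)\,dk$. Substituting $H_{yy}(x,k)=w_0(k)+\int_k^xw(z,k)\,dz$ we obtain
\begin{align}
H(x,y)=\int_Iw_0(k)\Lambda_k(x,y)\,dk&+\iint_{k<z}w(z,k)(k-y)^+\one{x>z}\,dk\,dz\nonumber\\
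&-\iint_{z<k}w(z,k)(y-k)^+\one{x<z}\,dk\,dz.\label{eq:decomp}
\end{align}
Here and below, double integrals involving $w$ are over subsets of $I\times I$. The first term in \eqref{eq:decomp} can be replicated. The other two are the errors caused by downward and upward moves.

\subsection{The potential of the jumps}

\begin{defn}
The jump measure of $M$ is $J_M(B)=\E\,\#\{t: M_{t-}\neq M_t,\ (M_{t-},M_t)\in B\}$. The jump potentials of $M$ are
\begin{align*}
W^\dn_M(z,k)&=\int(k-y)^+\one{x>z}\,J_M(dx,dy),\qquad k\leq z,\\
W^\up_M(z,k)&=\int(y-k)^+\one{x<z}\,J_M(dx,dy),\qquad k\geq z.
\end{align*}
We define $W^{\dn}_{M,\pi}$ and $W^{\up}_{M,\pi}$ in the same way, with the jumps replaced by the pairs $(M_{t_{p-1}},M_{t_p})$.
\end{defn}

Sum \eqref{eq:decomp} over the jumps and use \eqref{eq:tanaka}. The continuous part of $V$ and the first term of \eqref{eq:decomp} combine to give $\int w_0(k)A^kdk$. Thus, by \eqref{eq:budget} and Tonelli's theorem,
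\begin{equation}\label{eq:price}
\E V=\int_Iw_0D\,dk+\iint_{k<z}wW^\dn_M\,dk\,dz-\iint_{z<k}wW^\up_M\,dk\,dz,
\end{equation}
provided $\int_I|w_0|D\,dk<\infty$ and one of the double integrals is finite. The same formula holds for $V^\pi$, with the discrete potentials.

\begin{lem}\label{lem:bound}
\begin{enumerate}
\item[(i)] $W^\dn_M(z,k)\leq\Phi_z(k)$ for $k\leq z$, and $W^\up_M(z,k)\leq\Psi_z(k)$ for $k\geq z$. The same bounds hold for the discrete potentials.
\item[(ii)] If $W^\dn_M(k,k)=D(k)$ for all $k$, then $[M]^c=0$ and $M$ has no upward jumps.
\item[(iii)] $W^\dn_M$ determines the restriction of $J_M$ to $\{y<x\}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) If $k\leq z$ then $(k-y)^+\one{x>z}\leq\Lambda_k(x,y)$. So by \eqref{eq:budget}, $W^\dn_M(z,\cdot)\leq D$ on $(-\infty,z]$. Since $W^\dn_M(z,\cdot)$ is convex, it lies below $\Phi_z$. The discrete case is identical. Replacing $M$ by $-M$ replaces $D(k)$ by $D(-k)$, and gives the bounds by $\Psi_z$.

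(ii) By \eqref{eq:budget}, $\frac12L^k_T+\sum_t(M_t-k)^+\one{M_{t-}\leq k}$ has mean zero for each $k$. Taking $k$ rational excludes upward jumps, and \eqref{eq:tanaka} gives $[M]^c=0$.

(iii) The second derivative of $W^\dn_M(z,\cdot)$ on $(-\infty,z)$ is the measure $J_M((z,\infty)\times dy)$. These measures are finite on $(-\infty,k]$ for each $k<z$, and as $z$ varies they determine $J_M$ on $\{y<x\}$.
\end{proof}

The following lemma relates the two kinds of monitoring. Its proof is in Appendix~\ref{app:mesh}. We write $W^\dn_M(z-,k)$ for the left limit in $z$, which counts the jumps with $M_{t-}\geq z$.

\begin{lem}\label{lem:mesh}
Let $k<z$. Along any sequence of partitions with mesh tending to zero,
\[
W^\dn_M(z,k)\leq\liminf W^\dn_{M,\pi}(z,k)\leq\limsup\E\sum_p(k-M_{t_p})^+\one{M_{t_{p-1}}\geq z}\leq W^\dn_M(z-,k).
\]
\end{lem}

\section{The geometric construction}\label{sec:geo}

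Fix probability measures $\mu\leq_{cx}\nu$ and let $D=P_\nu-P_\mu$. Our aim is to find a martingale for which the first bound of Lemma~\ref{lem:bound}(i) is an equality for all $z$ and $k$. The idea is to use the level $z$ as time. A particle waits at its starting point until the level reaches it, and is then carried upwards with the level. Eventually it stops, either where it is or after one downward jump. At time $z$ the potential which remains to be used is $\Phi_z$.

\begin{thm}\label{thm:construction}
There exist random variables $X\sim\mu$, $Y\sim\nu$ and $\tau$, with $X\vee Y\leq\tau<\infty$, such that
\begin{equation}\label{eq:N}
N_z=\begin{cases}X\vee z,&z<\tau,\\ Y,&z\geq\tau,\end{cases}\qquad z\in[-\infty,\infty],
\end{equation}
is a martingale, and such that $\E[(k-Y)^+;\tau>z]=\Phi_z(k)$ whenever $k\leq z$.
\end{thm}

\begin{proof}
Set $\Phi_{-\infty}=D$ and $\Phi_\infty=0$. By Lemma~\ref{lem:hull}(iv), $P_\nu-\Phi_z$ is convex, and it lies between $P_\mu$ and $P_\nu$. It is therefore the potential of a probability measure $\eta_z$. By Lemma~\ref{lem:hull}(ii) these measures increase in convex order from $\eta_{-\infty}=\mu$ to $\eta_\infty=\nu$.

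Let $z<z'\leq\infty$, and let $\sigma_z$ be the restriction of $\eta_z$ to $(-\infty,z)$. By Lemma~\ref{lem:hull}(iii), $P_{\eta_{z'}}-P_{\eta_z}=\Phi_z-\Phi_{z'}$ is convex on $(-\infty,z)$, so that $\sigma_z\leq\eta_{z'}$. It follows that $\eta_z-\sigma_z\leq_{cx}\eta_{z'}-\sigma_z$. By Strassen's theorem there is a martingale coupling of $\eta_z$ and $\eta_{z'}$ in which all the mass below $z$ stays where it is.

Concatenate these couplings along finite sets which increase to $\bar\Q=\Q\cup\{\pm\infty\}$. The one-dimensional marginals are fixed, so along a subsequence all finite-dimensional laws converge, and the martingale property passes to the limit. We obtain a martingale $(\tilde N_z)_{z\in\bar\Q}$ with $\tilde N_z\sim\eta_z$ such that, almost surely,
\begin{equation}\label{eq:frozen}
\tilde N_z<z\ \text{ implies }\ \tilde N_{z'}=\tilde N_z\text{ for all }z'>z.
\end{equation}
Indeed, for each pair $z<z'$ this implication defines a closed set, and so is preserved under weak limits.

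Let $X=\tilde N_{-\infty}$ and $Y=\tilde N_\infty$. For rational $k\geq z$ we have $\E\Lambda_k(X,\tilde N_z)=D(k)-\Phi_z(k)=0$. Thus $X\leq k$ implies $\tilde N_z\leq k$, and $X>k$ implies $\tilde N_z\geq k$. Hence, almost surely,
\begin{equation}\label{eq:waiting}
\tilde N_z\vee z=X\vee z,\qquad z\in\Q.
\end{equation}
Define $\tau=\inf\{z\in\Q:\tilde N_z<z\}$. By \eqref{eq:waiting}, $\tau\geq X$ and $\tilde N_z=X\vee z$ for $z<\tau$. Since $\Prob(\tilde N_z\geq z)\leq\E Y^+/z$ for $z>0$, $\tau$ is finite. By \eqref{eq:frozen}, $\tilde N_z=Y$ for $z>\tau$, and $Y\leq\tau$. Therefore \eqref{eq:N} is the right-continuous regularisation of $\tilde N$, and is a martingale.

Finally, let $k\leq z<z'$ with $z'$ rational. By \eqref{eq:frozen},
\[
\E[(k-Y)^+;\tilde N_{z'}\geq z']=P_\nu(k)-\E[(k-\tilde N_{z'})^+;\tilde N_{z'}<z']=P_\nu(k)-P_{\eta_{z'}}(k)=\Phi_{z'}(k).
\]
As $z'\dn z$ the events $\{\tilde N_{z'}\geq z'\}$ increase to $\{\tau>z\}$, and $\Phi_{z'}(k)\to\Phi_z(k)$.
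\end{proof}

We identify $[-\infty,\infty]$ with a compact time interval by an increasing homeomorphism. The only possible jump of $N$ is from $\tau$ to $Y$, and so $W_N^\dn(z,k)=\Phi_z(k)$ for $k\leq z$.

\subsection{The law of the jump}

We now differentiate the family of hulls, as in \cite[Section 5]{HN}. For later use we allow any locally absolutely continuous $D\in\sD$. Let
\[
R(x)=\sup\{y<x:\Phi_x(y)=D(y)\}\in[-\infty,x].
\]
If $-\infty<R(x)<x$ then $\Phi_x$ is affine on $[R(x),x]$, with slope $\phi(x)$ say. See Figure~\ref{fig}. If in addition $D'(x)$ exists, set
\[
\rho(x)=\frac{\phi(x)-D'(x)}{x-R(x)}.
\]
In all other cases set $\rho(x)=0$. Since $D\geq\Phi_x$ with equality at $x$, we have $\rho\geq0$. If $D(x)=0$ then $\Phi_x$ vanishes on $(-\infty,x]$, and $\rho(x)=0$. Define
\[
J[D](dx,dy)=\rho(x)\,dx\,\delta_{R(x)}(dy).
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=2.2,yscale=9]
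\draw (-2.4,0)--(2.4,0);
\draw[dashed] plot[domain=-2:-1] (\x,{(\x+2)*(\x+2)/8});
\draw[dashed] plot[domain=-1:1] (\x,{(2-(\x)*(\x))/8});
\draw[dashed] plot[domain=1:2] (\x,{(2-\x)*(2-\x)/8});
\draw[thick] plot[domain=-2:-1.621] (\x,{(\x+2)*(\x+2)/8})--(0.5,0.21875);
\draw[dotted] (0.5,0.21875)--(0.5,0) node[below]{$x$};
\draw[dotted] (-1.621,0.018)--(-1.621,0) node[below]{$R(x)$};
\node at (1.2,0.15){$D$};
\node at (-0.3,0.1){$\Phi_x$};
\end{tikzpicture}
\caption{The function $D$ (dashed) and its hull on $(-\infty,x]$ (solid), for $\mu$ uniform on $[-1,1]$ and $\nu$ uniform on $[-2,2]$. Here $R(x)=x-\sqrt{8P_\mu(x)}$ for $-1<x<2$.}
\label{fig}
\end{figure}

\begin{prop}\label{prop:J}
Let $D\in\sD$ be locally absolutely continuous. Then
\begin{equation}\label{eq:J}
\Phi_z(k)=\int(k-y)^+\one{x>z}\,J[D](dx,dy),\qquad k\leq z.
\end{equation}
In particular the martingale of Theorem~\ref{thm:construction} has jump measure $J[P_\nu-P_\mu]$.
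\end{prop}

\begin{proof}
Fix $k$ and let $g(z)=\Phi_z(k)$. Take $k<z<z'$. A supporting line of $\Phi_z$ at $k$ lies below $D$ on $(-\infty,z]$ and has slope in $[0,D(z)/(z-k)]$. If we lower it by
\[
(z'-z)\frac{D(z)}{z-k}+\int_z^{z'}|D'(x)|\,dx
\]
then it lies below $D$ on $(-\infty,z']$. This quantity therefore bounds $g(z)-g(z')$, and $g$ is locally absolutely continuous on $(k,\infty)$.

Let $x>k$ be a point at which both $g$ and $D$ are differentiable. There are three cases.

\emph{Case 1: $R(x)\geq k$.} Then $\Phi_x$ has a contact point $r\in[k,x)$. By Lemma~\ref{lem:hull}(iii), $g(r)=g(x)$. So $g$ is constant on $[r,x]$ and $g'(x)=0$.

\emph{Case 2: $R(x)=-\infty$.} Then $\Phi_x$ is affine on $(-\infty,x]$, and hence zero there. So $g$ vanishes on $[x,\infty)$ and $g'(x)=0$.

\emph{Case 3: $-\infty<R(x)<k$.} Write $R=R(x)$. By \eqref{eq:chord},
\[
g(z)\leq D(R)+(k-R)\frac{D(z)-D(R)}{z-R},\qquad z>k,
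\]
with equality at $z=x$. The two sides therefore have the same derivative at $x$, which gives $g'(x)=-\rho(x)(k-R)$.

Integrating from $z$ to $\infty$ and using $g(\infty)=0$ we obtain \eqref{eq:J} for $z>k$. The case $z=k$ follows by right-continuity. The last statement follows from \eqref{eq:J} as in Lemma~\ref{lem:bound}(iii), since $N$ has no upward jumps.
\end{proof}

\subsection{The hedge}

Return to $D=P_\nu-P_\mu$, with $\nu(I)=1$. For $k<z$ let $l\leq k\leq r$ be the contact points of $\Phi_z$ nearest to $k$. Note that $r\leq z$. Set $\beta_{z,k}=\chi_{l,k,r}$, or $\beta_{z,k}=\delta_r$ if there is no contact point to the left of $k$. Given a kernel $H$, define
\[
\beta(da)=w_0(a)\one{a\in I}\,da+\iint_{k<z}w(z,k)\,\beta_{z,k}(da)\,dk\,dz.
\]

\begin{prop}\label{prop:hedge}
For every sequence $x_0,\dots,x_m$ in $I$,
\begin{equation}\label{eq:hedge}
\sum_{p=1}^mH(x_{p-1},x_p)\leq\int\Big\{(a-x_m)^+-(a-x_0)^++\sum_{p=1}^m\one{x_{p-1}\leq a}(x_p-x_{p-1})\Big\}\beta(da).
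\end{equation}
Similarly $V\leq\int A^a\,\beta(da)$ almost surely. If $\int_I|w_0|D\,dk<\infty$ then
\[
\int D\,d\beta=\int_Iw_0D\,dk+\iint_{k<z}w(z,k)\Phi_z(k)\,dk\,dz.
\]
\end{prop}

\begin{proof}
We claim that for all $x$ and $y$,
\[
(k-y)^+\one{x>z}\leq\int\Lambda_a(x,y)\,\beta_{z,k}(da).
\]
This is trivial if $x\leq z$. If $x>z$ then $\Lambda_a(x,y)=(a-y)^+$ for $a\leq z$, which is convex and non-decreasing in $a$, and the claim follows. Inserting it in \eqref{eq:decomp} and discarding the last term there, we get $H(x,y)\leq\int\Lambda_a(x,y)\beta(da)$. Summing over the increments gives \eqref{eq:hedge}. Summing over the jumps and using \eqref{eq:tanaka} gives the bound on $V$.

Finally, $\int D\,d\beta_{z,k}=\Phi_z(k)$ by Lemma~\ref{lem:hull}(i). (If there is no contact point to the left of $k$, then $\Phi_z$ is zero on $(-\infty,r]$ and $D(r)=0$.)
\end{proof}

The expression in braces in \eqref{eq:hedge} is non-negative. It is the value of a calendar spread of puts with strike $a$, together with one unit of the asset held whenever the price is at or below $a$. It costs $D(a)$. So \eqref{eq:hedge} is a semi-static superhedge with cost $\int D\,d\beta$, and the same portfolio works for every monitoring schedule. The measure $\beta$ may be infinite on $\{D=0\}$, where the calendar spreads are free. Reflection gives a subhedge built from the contact points of $\Psi_z$.

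\section{The candidate models are optimal}\label{sec:finite}

Fix maturities $0=T_0<T_1<\dots<T_n=T$ and probability measures $\mu_0\leq_{cx}\dots\leq_{cx}\mu_n$ on $I$. A \emph{model} is a martingale with $M_{T_i}\sim\mu_i$ for each $i$. Let $D_i=P_{\mu_i}-P_{\mu_{i-1}}$, and let $V_i$ and $V_i^\pi$ be the payoffs accrued over $(T_{i-1},T_i]$. For $D\in\sD$ put
\[
B[D]=\int_Iw_0D\,dk,\qquad C^\dn[D]=\iint_{k<z}w\,\Phi_z[D](k)\,dk\,dz,\qquad C^\up[D]=\iint_{z<k}w\,\Psi_z[D](k)\,dk\,dz.
\]
Call a kernel \emph{admissible} if $\int_I|w_0|D_i\,dk<\infty$ for each $i$, and at least one of $\sum_iC^\dn[D_i]$ and $\sum_iC^\up[D_i]$ is finite. This only ensures that expected payoffs are defined.

\begin{thm}\label{thm:finite}
Let $H$ be an admissible kernel.
\begin{enumerate}
\item[(i)] In every model, and for each $i$,
\begin{equation}\label{eq:main}
B[D_i]-C^\up[D_i]\leq\E V_i\leq B[D_i]+C^\dn[D_i].
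\end{equation}
The same bounds hold for $\E V_i^\pi$, for every partition $\pi$ of $[T_{i-1},T_i]$. They are the costs of the pathwise hedges of Proposition~\ref{prop:hedge}.
\item[(ii)] There is a model, not depending on $H$, which attains all $n$ upper bounds. It has at most one jump in each period. The same is true of the lower bounds.
\item[(iii)] Suppose that $w>0$ and $C^\dn[D_i]<\infty$. A model attains the $i$th upper bound if and only if its jump measure over $(T_{i-1},T_i]$ is $J[D_i]$. It then has no continuous martingale part in that period.
\item[(iv)] If both bounds in \eqref{eq:main} are finite, then in every model $\E V_i^\pi\to\E V_i$ as the mesh of $\pi$ tends to zero. Hence the supremum and infimum of $\E V_i^\pi$ over all models converge to these bounds.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Apply \eqref{eq:price}, Lemma~\ref{lem:bound}(i) and Proposition~\ref{prop:hedge} on $[T_{i-1},T_i]$.

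(ii) For each $i$, run the martingale of Theorem~\ref{thm:construction} for the pair $(\mu_{i-1},\mu_i)$ on $[T_{i-1},T_i]$. Conditionally on its initial value it is still a martingale. We may therefore join the pieces, taking each to be conditionally independent of the past given its initial value. In the resulting model the jump potentials over the $i$th period are $W^\dn=\Phi[D_i]$ and $W^\up=0$. So \eqref{eq:price} gives equality in the upper bound. For the lower bounds, apply the construction to the reflected marginals and reflect back.

(iii) Suppose that the bound is attained, and let $W^\dn$ be the jump potential over the period. By \eqref{eq:price}, $W^\dn(z,k)=\Phi_z[D_i](k)$ for almost every $k<z$ in $I$. Both sides are continuous in $k$ and right-continuous in $z$, and both vanish if $k$ or $z$ lies outside $I$. They therefore agree for all $k\leq z$. In particular $W^\dn(k,k)=D_i(k)$. The conclusions now follow from Lemma~\ref{lem:bound}(ii),(iii) and Proposition~\ref{prop:J}. The converse follows from \eqref{eq:price} and \eqref{eq:J}.

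(iv) For each $k$, the monotone function $W^\dn(\cdot,k)$ has at most countably many discontinuities. So by Lemma~\ref{lem:mesh} the discrete potentials converge to $W^\dn$ almost everywhere, and likewise to $W^\up$. They are dominated by $\Phi[D_i]$ and $\Psi[D_i]$, and we may pass to the limit in \eqref{eq:price}. The last statement then follows from (i) and (ii).
\end{proof}

\begin{cor}\label{cor:log}
Let $I=(0,\infty)$, and suppose that $\int|\log x|\,\mu_n(dx)<\infty$. Then \eqref{eq:intro} holds, with both sides possibly infinite, and
\[
\min\E[\log M]_T=\sum_{i=1}^n\left\{\int_0^\infty\frac{2D_i(k)}{k^2}\,dk-\iint_{0<z<k}\frac{2\Psi_z[D_i](k)}{zk^2}\,dk\,dz\right\}.
\]
Suppose that the maximum is finite. Then prices $v_1,\dots,v_n$ for the variance swaps with maturities $T_1,\dots,T_n$ arise from some model if and only if, with $v_0=0$,
\[
B[D_i]-C^\up[D_i]\leq v_i-v_{i-1}\leq B[D_i]+C^\dn[D_i],\qquad 1\leq i\leq n.
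\]
\end{cor}

\begin{proof}
We check that $H(x,y)=(\log(y/x))^2$ is admissible. First, $B[D_i]=2\int\log x\,(\mu_{i-1}-\mu_i)(dx)$ is finite. Next consider the reflected construction, which has only upward jumps. There $V_i\geq0$ is the difference between a non-negative variable with mean $B[D_i]$ and one with mean $C^\up[D_i]$. Hence $C^\up[D_i]\leq B[D_i]<\infty$, and Theorem~\ref{thm:finite} applies. For the last statement, use in each period a suitable mixture of the laws of the two extremal martingales.
\end{proof}

\section{A continuum of maturities}\label{sec:cont}

Now let $(\mu_t)_{0\leq t\leq T}$ be probability measures on $I$ which increase in convex order, with common mean $\bar\mu$. A model is a martingale with $M_t\sim\mu_t$ for all $t$. Write $P_t=P_{\mu_t}$ and
\[
U=\{(t,x):0<t\leq T,\ P_t(x)>(x-\bar\mu)^+\}.
\]
The section of $U$ at time $t$ is the open interval between the endpoints of the support of $\mu_t$.

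\begin{ass}\label{ass}
\begin{enumerate}
\item[(a)] $P_t(k)=P_0(k)+\int_0^tD_s(k)\,ds$, where $(s,k)\mapsto D_s(k)\geq0$ is Borel and each $D_s$ is locally absolutely continuous.
\item[(b)] For each compact $K\subset U$ there is $c>0$ such that $\mu_t(dx)\geq c\,\one{(t,x)\in K}\,dx$ for all $t$.
\end{enumerate}
\end{ass}

Part (b) holds if the marginals have densities which are continuous and positive on $U$. There is no condition on the number of local extrema of $D_s'=\partial_sF_s$. By (a), $t\mapsto\mu_t$ is weakly continuous and $U$ is open in $(0,T]\times\R$. By Fatou's lemma $D_s\in\sD$ for almost every $s$, and after a change on a null set we assume this for all $s$. Define
\[
\Theta(z,k)=\int_0^T\Phi_z[D_s](k)\,ds,\qquad k\leq z.
\]

\begin{thm}\label{thm:cont}
Suppose that Assumption~\ref{ass} holds.
\begin{enumerate}
\item[(i)] Every model satisfies $W^\dn_M\leq\Theta$.
\item[(ii)] There is a model with $W^\dn_M=\Theta$. It has no upward jumps and no continuous martingale part, and its jump measure is $\int_0^TJ[D_s]\,ds$.
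\item[(iii)] Let $H$ be a kernel with $\int_I|w_0|(P_T-P_0)\,dk<\infty$, such that one of $\int_0^TC^\dn[D_s]ds$ and $\int_0^TC^\up[D_s]ds$ is finite. Then
\[
\max\E V=\int_0^T\big(B[D_s]+C^\dn[D_s]\big)\,ds,\qquad\min\E V=\int_0^T\big(B[D_s]-C^\up[D_s]\big)\,ds.
\]
\end{enumerate}
\end{thm}

In the setting of \cite{HLTT}, $J[D_s]$ describes the jumps of the local L\'evy model constructed there. The assumption is symmetric under reflection, so (iii) follows from (i), (ii) and \eqref{eq:price}.

\begin{proof}[Proof of Theorem~\ref{thm:cont}(i)]
Divide $[0,T]$ into $2^N$ equal intervals, and let $D^N_s$ be the average of $D_\cdot$ over the interval containing $s$. Applying Lemma~\ref{lem:bound}(i) on each interval, and using the positive homogeneity of $D\mapsto\Phi_z[D]$, we find
\begin{equation}\label{eq:dyadic}
W^\dn_M(z,k)\leq\int_0^T\Phi_z[D^N_s](k)\,ds.
\end{equation}
Fix $k\leq z$. In \eqref{eq:chord} we may restrict $l$ and $r$ to the countable set $\Q\cup\{k,z\}$. For each $a$ in this set, $D^N_s(a)\to D_s(a)$ for almost every $s$ and in $L^1(ds)$. Hence $\limsup_N\Phi_z[D^N_s](k)\leq\Phi_z[D_s](k)$ almost everywhere. The integrands in \eqref{eq:dyadic} are dominated by the uniformly integrable family $D^N_s(k)$. So the upper limit of the right-hand side is at most $\Theta(z,k)$.
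\end{proof}

For part (ii) we construct discrete martingales which make the jumps prescribed by $J[D_s]$, and use Strassen's theorem for whatever motion remains. The danger is that a jump disappears in the limit, because the particle reaches the origin of the jump only just before making it. Assumption~\ref{ass}(b) lets us bound the rate at which any one particle jumps, and this excludes the danger.

\begin{proof}[Proof of Theorem~\ref{thm:cont}(ii)]
\emph{Step 1: truncation.} Write $J_s=J[D_s]=\rho_s(x)dx\,\delta_{R_s(x)}(dy)$. The functions $\rho$ and $R$ are determined by countably many values of $D_s$, and are jointly measurable.

For rational $k$, the set of $s$ with $(s,k)\notin U$ is an interval on which $P_s(k)$ is constant. So $D_s(k)=0$ for almost every such $s$. By continuity, for almost every $s$ the function $D_s$ vanishes off the section of $U$ at time $s$, and hence so does $\rho_s$.

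Choose compact sets $U_m\up U$, each contained in the relative interior of the next. Let $c_m$ be the constant of Assumption~\ref{ass}(b) for $U_m$. Let $J^m_s$ be the restriction of $J_s$ to those $x$ for which
\[
(s,x)\in U_m,\qquad\rho_s(x)\leq m,\qquad 1/m\leq x-R_s(x)\leq m.
\]
Then $J^m_s\up J_s$ for almost every $s$.

\emph{Step 2: the discrete martingales.} For each $n$ choose first $\epsilon_n\in(0,1/n)$ and then $\Delta_n=2^{-N_n}T$ with $N_n\geq n$, so small that $n^2\Delta_n\leq\epsilon_nc_{n+1}$ and
\[
(t,x-\epsilon_n)\in U_{m+1}\quad\text{whenever }m\leq n,\ (s,x)\in U_m,\ s-\Delta_n\leq t\leq s.
\]
Let $t<T$ be a multiple of $\Delta_n$. We pass from $\mu_t$ to $\mu_{t+\Delta_n}$ in two half-steps. Consider the measure
\[
\Gamma(ds,dx,dy)=\frac{x-y}{\epsilon_n}\,\one{t\leq s\leq t+\Delta_n}\,ds\,J^n_s(dx,dy).
\]
Its image under $(s,x,y)\mapsto x-\epsilon_n$ has density at most $n^2\Delta_n/\epsilon_n\leq c_{n+1}$, and is carried by the section of $U_{n+1}$ at time $t$. This image is therefore dominated by $\mu_t$. So, by a randomised rule which depends only on the current position, we can attach marks to some of the particles in such a way that the marks have distribution $\Gamma$ and a particle with mark $(s,x,y)$ is at $x-\epsilon_n$.

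In the first half-step an unmarked particle stays where it is. A particle with mark $(s,x,y)$ moves according to $\chi_{y,x-\epsilon_n,x}$. If it moves to $y$, which happens with probability $\epsilon_n/(x-y)$, we say that it \emph{falls}. The marks of the falls have distribution $ds\,J^n_s(dx,dy)$ on $[t,t+\Delta_n]$.

The move of a marked particle raises its potential at $k$ by at most $\frac{\epsilon_n}{x-y}(k-y)^+\one{x>k}$. By \eqref{eq:J} with $z=k$, the total increase is at most
\[
\int_t^{t+\Delta_n}\!\!\int(k-y)^+\one{x>k}\,J^n_s(dx,dy)\,ds\leq\int_t^{t+\Delta_n}D_s(k)\,ds=P_{t+\Delta_n}(k)-P_t(k).
\]
The law after the first half-step is thus below $\mu_{t+\Delta_n}$ in convex order. For the second half-step we use any martingale coupling of these two laws. Concatenating, we obtain a discrete martingale $M^n$ with $M^n_t\sim\mu_t$ at all multiples of $\Delta_n$.

For $m\leq n$, say that a fall has \emph{class $m$} if its mark satisfies the conditions which define $J^m_s$. In a given step, the positions from which such falls occur have density at most $m\Delta_n$, and they lie in a set on which $\mu_t(dx)\geq c_{m+1}dx$. Hence
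\begin{equation}\label{eq:rate}
\Prob(\text{a fall of class $m$ in the next step}\mid\text{the past})\leq\lambda\Delta_n,\qquad\lambda:=m/c_{m+1}.
\end{equation}
The constant $\lambda$ does not depend on $n$.

\emph{Step 3: an estimate which is uniform in $n$.} Fix $m$, levels $k<z<z'$, and a dyadic interval $[t,t']$ of length $\delta$. Take $n\geq m$ so large that $\Delta_n\leq\delta$ and $\epsilon_n<z'-z$. We consider only those falls during $[t,t']$ which have class $m$ and $x>z'$. The expected sum of $(k-y)^+$ over these falls is
\[
G(t,t')=\int_t^{t'}\!\!\int(k-y)^+\one{x>z'}\,J^m_s(dx,dy)\,ds,
\]
and each term of the sum is at most $x-y\leq m$.

Call such a fall \emph{bad} if it is not the first, or if $M^n_t\leq z$. By \eqref{eq:rate}, the expected number of falls which are not the first is at most $(\lambda\delta)^2$. A fall in the step beginning at time $u$ requires $M^n_u>z'-\epsilon_n$, and
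\[
\Prob(M^n_t\leq z,\ M^n_u>z'-\epsilon_n)\leq\frac{\E\Lambda_z(M^n_t,M^n_u)}{z'-z-\epsilon_n}\leq\frac{P_{t'}(z)-P_t(z)}{z'-z-\epsilon_n}.
\]
By \eqref{eq:rate} again, the expected number of falls with $M^n_t\leq z$ is at most $\lambda\delta$ times this bound.

There is at most one fall which is not bad. Immediately after it the particle is at $y$, and $(k-M^n)^+$ is a submartingale. Therefore
\begin{equation}\label{eq:key}
\E[(k-M^n_{t'})^+;M^n_t\geq z]\geq G(t,t')-m\lambda^2\delta^2-m\lambda\delta\,\frac{P_{t'}(z)-P_t(z)}{z'-z-\epsilon_n}.
\end{equation}

\emph{Step 4: the limit.} Along a subsequence the finite-dimensional laws of $M^n$ at dyadic times converge to those of a martingale with marginals $\mu_t$. Since $t\mapsto\mu_t$ is continuous, the right-continuous regularisation $M$ of this martingale is a model. It agrees with the original process at dyadic times, because a martingale step between equal laws is trivial.

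The function $(x,y)\mapsto(k-y)^+\one{x\geq z}$ is upper semi-continuous with linear growth, and the marginals are fixed. So \eqref{eq:key} holds for $M$, with $\epsilon_n$ replaced by zero. Sum over the dyadic intervals of length $\delta$. The error terms add up to
\[
m\lambda^2\delta T+m\lambda\delta\,\frac{P_T(z)-P_0(z)}{z'-z},
\]
which tends to zero with $\delta$. By Lemma~\ref{lem:mesh} we conclude that $W^\dn_M(z-,k)\geq G(0,T)$. Letting $m\to\infty$ and using \eqref{eq:J} gives $W^\dn_M(z-,k)\geq\Theta(z',k)$.

Given $k\leq z_0$, apply this with $z_0<z<z'$ and let $z'\dn z_0$. By Lemma~\ref{lem:hull}(ii) and monotone convergence, $W^\dn_M(z_0,k)\geq\Theta(z_0,k)$. By part (i) there is equality. In particular $W^\dn_M(k,k)=P_T(k)-P_0(k)$. The remaining assertions follow from Lemma~\ref{lem:bound}(ii),(iii) and \eqref{eq:J}.
\end{proof}

The two parts of the proof together show that the right-hand side of \eqref{eq:dyadic} converges to $\Theta(z,k)$. In this sense the bounds of Section~\ref{sec:finite} converge to those of Theorem~\ref{thm:cont} as maturities are added.

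\begin{rem}\label{rem:gap}
Assumption~\ref{ass}(b) cannot simply be omitted. Let $T=1$ and $\mu_t=(1-t)\delta_0+\frac t2(\delta_{-1}+\delta_1)$. Then (a) holds with $D_s(k)=\frac12(1-|k|)^+$, and $\Theta(z,0)=\frac{1-z}{2(1+z)}>0$ for $0<z<1$. But every model takes values in $\{-1,0,1\}$ and is absorbed at $1$, so that $W^\dn_M(z,0)=0$. With finitely many maturities a martingale can enter the gaps in the support between maturities, whereas with a continuum it cannot. We do not treat such families here.
\end{rem}

\appendix
\section{Proofs}

\subsection{Convex hull}\label{app:hull}

\begin{proof}[Proof of Lemma~\ref{lem:hull}]
(i) On $(-\infty,z]$ the function $\Phi_z$ is convex and non-negative, and has lower limit zero at $-\infty$. So it is non-decreasing with limit zero. For $\epsilon>0$, a sufficiently steep line through $(z,D(z)-\epsilon)$ lies below $D$ on $(-\infty,z]$. This shows that $\Phi_z(z)=D(z)$ and that $\Phi_z$ is continuous at $z$. If $\Phi_z(k)<D(k)$, then replacing $\Phi_z$ by its chord on a small interval around $k$ gives another convex minorant. By maximality $\Phi_z$ is affine near $k$.

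(ii) Monotonicity is clear from the definition. Right-continuity is trivial for $k>z$. For $k\leq z$, $\Phi_z(k)$ is the supremum of $\ell(k)$ over affine functions $\ell$ with $\ell\leq D$ on $(-\infty,z]$. For such an $\ell$ and $\epsilon>0$, we have $\ell-\epsilon\leq D$ on $(-\infty,z']$ for all $z'>z$ close to $z$. Right-continuity follows. Finally, $\Phi_z(k)\leq D(r)$ whenever $k\leq r\leq z$, so that $\Phi_z(k)\to0$.

For (iii) and (iv) we use the following fact. A continuous function $f$ on an open interval is convex if it has a local supporting line from below at every point. For otherwise, the difference between $f$ and one of its chords has a positive interior maximum. At the largest maximiser the local supporting line of this difference must be horizontal. The difference is then locally constant there, a contradiction.

(iii) Let $f=\Phi_z-\Phi_{z'}\geq0$ on $(-\infty,z)$. Where $f=0$ it is supported by the zero function. Where $f>0$ we have $\Phi_{z'}<D$, so $\Phi_{z'}$ is locally affine and $f$ is locally convex. Hence $f$ is convex. As it has limit zero at $-\infty$, it is non-decreasing. So it vanishes identically if it vanishes at $z$.

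(iv) Let $f=P_\nu-\Phi_z\geq P_\mu$. Where $\Phi_z=D$, a supporting line of $P_\mu$ also supports $f$. Elsewhere $\Phi_z$ is locally affine and $f$ is locally convex.
\end{proof}

\subsection{Discrete monitoring}\label{app:mesh}

\begin{proof}[Proof of Lemma~\ref{lem:mesh}]
Fix a path. Once the mesh is small, an interval of the partition can contribute to either sum only if it contains one of the finitely many jumps of size at least $(z-k)/2$. If $t$ is the time of such a jump and $t\in(t_{p-1},t_p]$, then $M_{t_{p-1}}\to M_{t-}$ and $M_{t_p}\to M_t$. So the three inequalities hold path by path, before expectations are taken. Fatou's lemma gives the first inequality of the lemma, and the second is trivial.

For the third it is enough to show that the sums are uniformly integrable over all partitions. We use the classical argument of Garsia and Neveu. Let
\[
S_q=\sum_{p\leq q}(k-M_{t_p})^+\one{M_{t_{p-1}}\geq z},\qquad\xi=(k-M_T)^+.
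\]
Each term is at most $\Lambda_k(M_{t_{p-1}},M_{t_p})$. Hence
\[
\E[S_m-S_q\mid\sF_{t_q}]\leq\E[\xi\mid\sF_{t_q}]-(k-M_{t_q})^+.
\]
Let $c>0$ and let $q$ be the first index with $S_q>c$, if there is one. Then $S_q\leq c+(k-M_{t_q})^+$, and therefore $\E(S_m-c)^+\leq\E[\xi;S_m>c]$. Since $\Prob(S_m>c)\leq\E\xi/c$, the right-hand side tends to zero as $c\to\infty$, uniformly in the partition.
\end{proof}

\end{document}
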